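\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sP}{\mathsf{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\title{Castling transforms and the strong monodromy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the strong monodromy conjecture, with multiplicities, for every polynomial in the maximal minors of a generic matrix that defines a smooth hypersurface of degree at least two in a Grassmannian. We also show that the conjecture is preserved by ascending castling transforms and by restriction of forms to a variable subspace. For this we prove exact formulas for the $b$-functions of arbitrary polynomials under both operations, with no multiplicity-free hypothesis. The results apply to Chow forms, to resultants, and to semi-invariants of wild quivers with imaginary roots as dimension vectors.
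\end{abstract}

\section*{Introduction}

The strong monodromy conjecture predicts that the real parts of the poles of Igusa's local zeta function of a polynomial are roots of its $b$-function (see \cite{denef}). It is known, among other cases, for plane curves \cite{loeser1}, reduced irreducible regular prehomogeneous spaces \cite{ksz}, Coxeter arrangements \cite{bw}, log very-generic polynomials \cite{bvdv}, and a class of homogeneous polynomials in three variables \cite{bv}.

Castling transforms relate polynomials on $n\times r$ matrices to polynomials on $n\times(n-r)$ matrices. Their effect on zeta functions was found by Igusa \cite{igusa}, and by Loeser \cite{loeser2} in the motivic setting. Their effect on $b$-functions is given in \cite{kimura,saoc} for prehomogeneous spaces under a regularity condition. L\H{o}rincz removed that condition and treated multiplicity-free semi-invariants \cite{lor1}, and later multiplicity-free algebraic functions \cite{lor3}. In these works the $b$-function comes from a single operator with constant coefficients, as in Cayley's identity for an $r\times r$ matrix:
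\begin{equation}\label{eq:cayley}
\det(\partial)\det(x)^{s+1}=(s+1)\cdots(s+r)\det(x)^s.
\end{equation}
A general polynomial has no such operator. To our knowledge, it was not known how its $b$-function changes under castling, nor whether castling preserves the conjecture.

We answer this using the idea of \cite{lor1}. There, two actions of differential operators on the coordinate ring of a Grassmannian are shown to be proportional by Schur's lemma, and the ratio is read off from (\ref{eq:cayley}). Our observation is that the same ratio governs \emph{every} operator that can occur in a functional equation.

In Section \ref{sec:b} we describe these operators.

In Section \ref{sec:cast} we prove the castling formula for arbitrary polynomials and for Bernstein--Sato ideals (Theorem \ref{thm:cast}).

In Section \ref{sec:res} we prove a second formula, for the restriction of forms to a variable subspace (Theorem \ref{thm:res}). Decompositions of this kind in multiplicity-free situations are due to Sato--Sugiyama \cite{sasu} and L\H{o}rincz \cite{lor2}.

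In Section \ref{sec:zeta} we deduce that both operations produce new cases of the conjecture from old ones (Theorem \ref{thm:transfer}).

In Section \ref{sec:grass} we prove the conjecture for all smooth hypersurfaces of degree $d\geq2$ in Grassmannians, viewed as polynomials on matrices (Theorem \ref{thm:smooth}). These polynomials are singular along the whole locus of matrices of deficient rank. We end with examples.

We do not prove the conjecture in general, and we consider only the zeta function with trivial character.

\begin{notation}
For $1\leq r\leq n$, let $X_{n,r}$ be the space of complex $n\times r$ matrices. For an $r$-subset $\lambda$ of $\{1,\dots,n\}$, let $x_\lambda$ be the corresponding maximal minor, and $\partial_\lambda$ the same minor of the matrix of partial derivatives. Let $A_k$ be the span of the products of $k$ minors $x_\lambda$, and $\Delta_k$ the span of the products of $k$ operators $\partial_\lambda$. The letter $W$ denotes an auxiliary vector space, and $D(X)$ is the Weyl algebra of $X$. For $a\leq b$ and $d\in\nat$, put
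$$\{t\}^d_{a,b}=\prod_{i=a+1}^{b}\prod_{j=0}^{d-1}(t+i+j),\qquad \{t\}^d_b=\{t\}^d_{0,b}.$$
Formulas for $b$-functions hold up to a non-zero constant.
\end{notation}

\section{b-functions}\label{sec:b}

Let $f=(f_1,\dots,f_l)$ be non-zero polynomials on a vector space $X$, and fix $m\in\nat^l$. Write $s=(s_1,\dots,s_l)$ and $f^s=\prod f_j^{s_j}$. The \emph{Bernstein--Sato ideal} is
$$B_f=\{b\in\complex[s]\;:\;b(s)f^s\in D(X)[s]\,f^{s+m}\}.$$
For $l=m=1$, its monic generator is the \emph{$b$-function} $b_f$.

\begin{lemma}\label{lem:div}
Let $b,c\in\complex[s]$ with $c\neq0$, and $P\in D(X)[s]$. If $b f^s=c\,Pf^{s+m}$ for all $s\in\nat^l$, then $c$ divides $b$ and $b/c\in B_f$.
\end{lemma}

\begin{proof}
Formally $Pf^{s+m}=uf^s$ with $u\in\complex[s]\otimes\complex[X][1/f_1\cdots f_l]$. Since $\nat^l$ is Zariski dense, $b=cu$. Hence $u$ is constant on $X$, and so $u\in\complex[s]$.
\end{proof}

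Suppose that a reductive group acts linearly on $X$ and that the $f_j$ are semi-invariants. In an equation $bf^s=Pf^{s+m}$ we may then replace $P$ by its isotypic component with the character of $f^{-m}$. Indeed, for $s\in\nat^l$ the other components send $f^{s+m}$ to isotypic components not containing $f^s$.

A polynomial $f$ on $X_{n,r}\times W$ has \emph{weight} $d$ if $f(xg,w)=\det(g)^df(x,w)$ for all $g\in\GL_r$. We use the same term for operators, so that $\partial_\lambda$ has weight $-1$. We recall the first fundamental theorem for $\SL_r$ \cite{weyl}: the invariants of vectors and covectors are generated by their pairings and by the determinants of $r$ vectors or $r$ covectors. In particular, the polynomials of weight $d$ form the space $A_d\otimes\complex[W]$. The $\GL_n$-module $A_d$ is irreducible, and $\Delta_d$ is its dual. By (\ref{eq:cayley}),
\begin{equation}\label{eq:cayley2}
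\partial_\lambda^d\,x_\lambda^{k+d}=\{k\}^d_r\,x_\lambda^k.
\end{equation}

Let $\cU\subset D(X_{n,r})$ be the algebra generated by the operators $E_{ij}=\sum_ax_{ia}\partial_{ja}$. It is the image of the enveloping algebra $U(\mathfrak{gl}_n)$. The following is a standard consequence of classical invariant theory.

\begin{lemma}\label{lem:ops}
For $d\geq0$, the space of operators of weight $-d$ in $D(X_{n,r})$ equals both $\cU\Delta_d$ and $\Delta_d\,\cU$.
\end{lemma}

\begin{proof}
The principal symbol of such an operator is an $\SL_r$-invariant of two matrices $x,\xi$. It is therefore a polynomial in the pairings $\sum_ax_{ia}\xi_{ja}$ and the minors $x_\lambda,\xi_\mu$. Each product $x_\lambda\xi_\mu$ is a determinant of pairings. So, by its weight, the symbol is a sum of products of pairings with exactly $d$ minors $\xi_\mu$. It is thus the symbol of an element of $\cU\Delta_d$, and also of an element of $\Delta_d\,\cU$. Subtract this element and use induction on the order.
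\end{proof}

We also need the rectangular form of Cayley's identity.

\begin{lemma}\label{lem:rect}
Let $(\varphi_\alpha)$ be a basis of $A_d$, and $(\varphi^*_\alpha)$ the dual basis of $\Delta_d$. There is a constant $c\neq0$ such that, for all $k\in\nat$ and $u\in A_k$,
$$\sum_\alpha\varphi^*_\alpha(\varphi_\alpha u)=c\,\{k\}^d_{n-r,n}\,u.$$
\end{lemma}

\begin{proof}
By Schur's lemma, $\sum\varphi_\alpha^*\varphi_\alpha$ is a scalar on $A_k$, and $\sum\varphi_\alpha\varphi_\alpha^*$ is a scalar on $A_{k+d}$. These two operators have the same trace. Choose a basis of eigenvectors of the diagonal torus with $\varphi_0=x_\lambda^d$, where $\lambda=\{1,\dots,r\}$. For $\alpha\neq0$, the operator $\varphi_\alpha^*$ has positive degree in a row outside $\lambda$, so it kills $x_\lambda^{k+d}$. By (\ref{eq:cayley2}), the second scalar is $\{k\}^d_r/\{0\}^d_r$. Weyl's dimension formula gives $\dim A_{k+d}/\dim A_k=\{k\}^d_{n-r,n}/\{k\}^d_r$, and the claim follows.
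\end{proof}

In the next two sections the polynomials of a tuple have weights $d_1,\dots,d_l$, and we put
$$\sigma=d_1s_1+\dots+d_ls_l,\qquad d=d_1m_1+\dots+d_lm_l.$$
Thus $f^s$ has weight $\sigma$, and $f^{s+m}$ has weight $\sigma+d$. For a single polynomial, $\sigma=ds$.

\section{b-functions under castling transforms}\label{sec:cast}

Let $r_1+r_2=n$ with $r_1,r_2\geq1$. Write $x$ and $y$ for the coordinates on $X_{n,r_1}$ and $X_{n,r_2}$, and use primes for objects attached to the second space. The group $\SL_n$ acts on the first space by left multiplication and on the second through the inverse transpose. Sending a subspace to its annihilator gives an $\SL_n$-equivariant isomorphism of graded algebras
$$\tau:\bigoplus_kA_k\to\bigoplus_kA'_k,\qquad \tau(x_\lambda)=\epsilon_\lambda\,y_{\lambda'}.$$
Here $\lambda'$ is the complement of $\lambda$, and $\epsilon_\lambda$ is the sign of the permutation $(\lambda,\lambda')$. We extend $\tau$ linearly over $\complex[W]$. The polynomials $f$ and $f'=\tau(f)$ are \emph{castling transforms} of each other. The passage from $f'$ to $f$ is \emph{ascending} if $r_1\geq r_2$.

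The next lemma is the key step of \cite[Section 2]{lor1}. We recall its proof.

\begin{lemma}\label{lem:lor}
Let $\delta=\partial_{\lambda_1}\cdots\partial_{\lambda_d}$ and $\delta'=\prod_j\epsilon_{\lambda_j}\partial_{\lambda'_j}$. For $u\in A_{k+d}$ we have
$$\{k\}^d_{r_2}\,\tau(\delta u)=\{k\}^d_{r_1}\,\delta'\tau(u).$$
\end{lemma}

\begin{proof}
By iteration it suffices to take $d=1$. Both sides then define $\SL_n$-equivariant maps $A_1^*\otimes A_{k+1}\to A'_k\cong A_k$. Such maps form a one-dimensional space, because $A_{k+1}$ occurs once in $A_1\otimes A_k$. By (\ref{eq:cayley2}), the two maps take the same non-zero value on $\partial_\lambda\otimes x_\lambda^{k+1}$.
\end{proof}

\begin{theorem}\label{thm:cast}
Let $f_j\in A_{d_j}\otimes\complex[W]$ be arbitrary non-zero polynomials, and $f'_j=\tau(f_j)$. Then
$$\{\sigma\}^d_{r_2}\cdot B_f=\{\sigma\}^d_{r_1}\cdot B_{f'}.$$
In particular, for one polynomial and $r_1\geq r_2$ we have $b_f(s)=b_{f'}(s)\cdot\{ds\}^d_{r_2,r_1}$.
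\end{theorem}

\begin{proof}
Let $bf^s=Pf^{s+m}$, with $P$ of weight $-d$. By Lemma \ref{lem:ops}, $P$ is a sum of terms $R\,\theta\,\delta$, where $R\in D(W)[s]$, $\theta\in\cU$, and $\delta$ is a product of $d$ operators $\partial_\lambda$.

The algebra $\cU$ is generated by $\mathfrak{sl}_n$ and the central Euler operator $\sum E_{ii}$. The latter multiplies $\delta f^{s+m}$ by $r_1\sigma$, and this factor can be absorbed into $R$. So we may assume that each $\theta$ is the image of an element of $U(\mathfrak{sl}_n)$. Let $\theta'$ be the image of the same element in $D(X_{n,r_2})$, so that $\tau\theta=\theta'\tau$.

Put $P'=\sum R\,\theta'\delta'$. For $s\in\nat^l$, Lemma \ref{lem:lor} with $k=\sigma$ gives
$$\{\sigma\}^d_{r_2}\,b\,f'^s=\{\sigma\}^d_{r_2}\,\tau(Pf^{s+m})=\{\sigma\}^d_{r_1}\,P'f'^{s+m}.$$
By Lemma \ref{lem:div}, $\{\sigma\}^d_{r_2}\,b\in\{\sigma\}^d_{r_1}B_{f'}$. The opposite inclusion follows by exchanging the two spaces.
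\end{proof}

\begin{remark}
Reflection at a sink or a source of a quiver is a castling transform, with $W$ accounting for the remaining arrows. Hence the reflection formulas of \cite{lor1} hold for all semi-invariants, whenever both dimensions at the reflected vertex are positive.

The theorem also holds for the $b$-function of an ideal $I=(f_1,\dots,f_l)$ generated in a single weight. Indeed, $b_{\sum w_jf_j}=(s+1)b_I$ for new variables $w_j$, by \cite{mustata}.
\end{remark}

\section{b-functions under restriction}\label{sec:res}

Let $\sP_n$ be a finite direct sum of spaces of multilinear, symmetric or alternating forms on $\complex^n$, of fixed degrees. A matrix $x\in X_{n,r}$ gives a restriction map $x^*:\sP_n\to\sP_r$. A polynomial $h$ on $\sP_r\times W$ has weight $d$ if $h(g^*p,w)=\det(g)^dh(p,w)$ for all $g\in\GL_r$. In that case
$$f(x,p,w)=h(x^*p,w)$$
is a polynomial of weight $d$ on $X_{n,r}\times\sP_n\times W$. We say that $f$ is obtained from $h$ by \emph{restriction}.

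\begin{theorem}\label{thm:res}
Let $h_j$ be arbitrary non-zero polynomials of weights $d_j$ on $\sP_r\times W$, and let $f_j$ be obtained from them by restriction. Then
$$B_f=\{\sigma\}^d_{n-r,n}\cdot B_h.$$
\end{theorem}

\begin{proof}
Symmetric and alternating forms are functorial direct summands of multilinear forms, and unused variables do not change Bernstein--Sato ideals. So we may assume that all summands consist of multilinear forms. We regard the coordinates $p_{i_1\dots i_a}$ as having lower indices, and the corresponding derivatives as having upper indices.

First let $bh^s=Ph^{s+m}$, with $P$ of weight $-d$. Write $P$ with all derivatives on the right. By the first fundamental theorem, $P$ is a $D(W)[s]$-linear combination of contractions of the following form. Each lower index is paired with an upper index, and the remaining $rd$ upper indices are contracted with $d$ copies of the determinant tensor of $\complex^r$.

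Given $r$-subsets $\lambda_1,\dots,\lambda_d$, define an operator $\widetilde P$ on $\sP_n\times W$ by the same expression. The indices now run up to $n$, and the $j$-th determinant tensor is replaced by the wedge product of the coordinate forms indexed by $\lambda_j$.

Apply $\widetilde P$ to a function $u(x^*p,w)$. The chain rule attaches one copy of $x$ to each upper index. The copies paired with lower indices turn every factor $p$ into $x^*p$. The other copies turn the $j$-th wedge product into $x_{\lambda_j}$ times the determinant tensor. Hence
$$\widetilde P\big(u(x^*p,w)\big)=x_{\lambda_1}\cdots x_{\lambda_d}\,(Pu)(x^*p,w).$$
Taking $u=h^{s+m}$ shows that $b\,\varphi f^s$ lies in the module generated by $f^{s+m}$, for every $\varphi\in A_d$. Lemma \ref{lem:rect} now gives $\{\sigma\}^d_{n-r,n}\,b\in B_f$.

Conversely, let $bf^s=Qf^{s+m}$. The $f_j$ are invariant under the action $(x,p)\mapsto(gx,(g^{-1})^*p)$ of $\GL_n$. So we may take $Q$ to be $\GL_n$-invariant and of weight $-d$. By Lemma \ref{lem:ops} and complete reducibility,
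$$Q=\sum_\alpha\varphi_\alpha^*\,Q_{\varphi_\alpha},$$
where $\varphi\mapsto Q_\varphi$ is a $\GL_n$-equivariant linear map $A_d\to\cU\otimes D(\sP_n\times W)[s]$. Fix $s\in\nat^l$ and put $u_\varphi=Q_\varphi f^{s+m}$. Equivariance means that
\begin{equation}\label{eq:equiv}
u_\varphi(gx,(g^{-1})^*p,w)=u_{\varphi\circ g}(x,p,w).
\end{equation}

Let $\iota\in X_{n,r}$ be the standard inclusion, and take $x=\iota$ and $g=\operatorname{diag}(I_r,tI_{n-r})$ in (\ref{eq:equiv}). The left side is a polynomial in $t^{-1}$. If $\varphi$ has degree $e$ in the last $n-r$ rows, the right side is $t^eu_\varphi(\iota,p,w)$. So $u_\varphi(\iota,p,w)$ vanishes if $e>0$, and depends only on $(\iota^*p,w)$ if $e=0$. The part of $A_d$ with $e=0$ is spanned by $\varphi_0=x_{\{1,\dots,r\}}^d$. Therefore $u_\varphi(\iota,p,w)=\varphi(\iota)\,v(\iota^*p,w)$ for some polynomial $v$. As the orbit of $\iota$ is dense, (\ref{eq:equiv}) yields
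$$u_\varphi(x,p,w)=\varphi(x)\,v(x^*p,w).$$
Since $u_\varphi$ has weight $\sigma+d$, the last factor has weight $\sigma$. Applying Lemma \ref{lem:rect} and then setting $x=\iota$, we obtain
\begin{equation}\label{eq:v}
b\,h^s=c\,\{\sigma\}^d_{n-r,n}\,v.
\end{equation}

It remains to express $v$ by an operator. By $\GL_n$-invariance, each $E_{ij}$ acts on $f^{s+m}$ as a fixed vector field on $\sP_n$. Moreover, $E_{ij}$ commutes with $D(\sP_n\times W)$. Hence $u_{\varphi_0}=Q'f^{s+m}$, for some $Q'\in D(\sP_n\times W)[s]$ that does not depend on the chosen value of $s$. Set $x=\iota$. Then $f^{s+m}$ involves only the coordinates of $\sP_r\times W$. Discard the terms of $Q'$ that differentiate in the other coordinates, and set those coordinates to zero. This gives $P\in D(\sP_r\times W)[s]$ with $v=Ph^{s+m}$. Now (\ref{eq:v}) and Lemma \ref{lem:div} finish the proof.
\end{proof}

Write $\Res_{e_1,\dots,e_n}$ for the resultant of $n$ generic forms of degrees $e_1,\dots,e_n$ in $n$ variables (see \cite[Chapter 13]{gkz}).

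\begin{corollary}\label{cor:resultant}
Let $1\leq r<n$ and $d=e_1\cdots e_r$. Put $h=\Res_{e_1,\dots,e_r}$ and $R=\Res_{e_1,\dots,e_r,1,\dots,1}$, with $n-r$ linear forms. Then
$$b_R(s)=b_h(s)\cdot\{ds\}^d_{r,n}.$$
\end{corollary}

\begin{proof}
The polynomial $h$ has weight $d$. Let $f$ be obtained from it by restriction. Both $R$ and $\tau(f)$ are $\SL_n$-invariant. They agree up to a fixed sign when the linear forms are the last $n-r$ coordinates. Since $\SL_n$ is transitive on independent $(n-r)$-tuples of linear forms, $R=\pm\tau(f)$. By Theorems \ref{thm:cast} and \ref{thm:res},
$$b_R\cdot\{ds\}^d_r=b_h\cdot\{ds\}^d_{n-r,n}\cdot\{ds\}^d_{n-r}=b_h\cdot\{ds\}^d_n.\qedhere$$
\end{proof}

\section{Zeta functions}\label{sec:zeta}

Let $f$ be a non-constant polynomial in $N$ variables over a number field. For a finite place, let $O$ be the ring of integers of the completion, and $q$ the size of the residue field. Igusa's zeta function
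$$Z_f(s)=\int_{O^N}|f|^s\,dx$$
is a rational function of $q^{-s}$. We consider two forms of the conjecture.
\begin{itemize}
\item[(SM)] For almost all places, the real part of each pole of $Z_f$ is a root of $b_f$.
\item[(SM$^+$)] In addition, the multiplicity of this root is at least the order of the pole.
\end{itemize}

For $d\geq1$, put
$$\gamma_{a,b}(s)=\prod_{i=a+1}^b\frac{1-q^{-i}}{1-q^{-i-ds}}.$$
Let $f$ have weight $d$ on $X_{n,r}\times W$. If the columns of $x$ form a basis of a direct summand of $O^n$, then $|f(x,w)|$ depends only on that summand and on $w$. Let $Z_f^{\Gr}(s)$ be the integral of $|f|^s$ over $\Gr(r,n)(O)\times W(O)$, for the invariant probability measure. The following computation is essentially that of Igusa \cite{igusa}.

\begin{lemma}\label{lem:igusa}
We have $Z_f=\gamma_{n-r,n}\,Z_f^{\Gr}$.
\end{lemma}

\begin{proof}
Write an integral matrix of rank $r$ as $x=x_0g$, where $x_0$ is a basis of the saturation of its column span. Then $|f(x,w)|=\|x\|^d|f(x_0,w)|$, where $\|x\|=\max|x_\lambda|$. The group $\GL_n(O)$ preserves the measure and $\|x\|$, and it is transitive on $\Gr(r,n)(O)$. So the span of $x_0$ is uniformly distributed and independent of $\|x\|$.

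Next, $\|x\|$ is the product of the norms of the columns, each taken modulo the saturation of the preceding ones. These are independent uniform vectors in $O^n,O^{n-1},\dots,O^{n-r+1}$. Finally, $\int_{O^i}\|v\|^{ds}dv=(1-q^{-i})/(1-q^{-i-ds})$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $h$ be a polynomial of weight $d\geq1$ over a number field. Suppose that $f$ is obtained from $h$ by an ascending castling transform or by restriction, or that $h$ and $f=R$ are as in Corollary \ref{cor:resultant}. If $h$ satisfies {\rm(SM)} or {\rm(SM$^+$)}, then $f$ satisfies the same property.
\end{theorem}

\begin{proof}
Taking annihilators identifies the two Grassmannians and their invariant measures, so castling preserves $Z^{\Gr}$. If $f$ is obtained from $h$ by restriction, then $Z_f^{\Gr}=Z_h$. This is because $x_0^*:\sP_n(O)\to\sP_r(O)$ is surjective whenever $x_0$ is a basis of a direct summand. Combining Lemma \ref{lem:igusa} with the previous sections, we get in each case
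$$Z_f=\gamma_{a,b}\cdot Z_h,\qquad b_f=\{ds\}^d_{a,b}\cdot b_h.$$
Here $(a,b)$ is $(r_2,r_1)$, $(n-r,n)$ or $(r,n)$, respectively. The $i$-th factor of $\gamma_{a,b}$ has only simple poles, all with real part $-i/d$. Since $\prod_{i=a+1}^b(ds+i)$ divides $\{ds\}^d_{a,b}$, the claim follows.
\end{proof}

\section{Hypersurfaces of Grassmannians}\label{sec:grass}

We obtain roots of $b$-functions from volume forms that are not exact, a method that is also used in \cite{loeser1,bmt}. Non-exactness is proved with Griffiths' filtration by the order of the pole \cite{griffiths}.

Until the end of Proposition \ref{prop:exact}, let $1\leq k<i$ and $Y=\Gr(k,i)$. Its dimension is $N=k(i-k)$, and its canonical bundle is $\cO(-i)$. Write $T$ for its tangent bundle. We use Snow's form of Bott's theorem \cite{snow}: for $\ell\geq1$, the group $H^a(Y,\Omega^p(\ell))$ is non-zero if and only if some partition with $p$ boxes in the $k\times(i-k)$ rectangle has no hook of length $\ell$ and exactly $a$ hooks of length greater than $\ell$.

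\begin{lemma}\label{lem:snow}
If $a+b<t<i$, then $H^a(Y,\bigwedge^bT(-t))=0$.
\end{lemma}

\begin{proof}
We have $\bigwedge^bT(-t)=\Omega^{N-b}(\ell)$ with $\ell=i-t$. Suppose that the group is non-zero. Encode the partition given by Snow's theorem as a word of length $i$, with $k$ ones and $i-k$ zeros. Its boxes correspond to pairs consisting of a one and a later zero, and the hook length is the distance between them. So no such pair has distance $\ell$, and exactly $a$ of them have greater distance. There are also exactly $b$ \emph{reversed} pairs, consisting of a zero and a later one. We show that $a+b\geq t$.

Let $p$ be the position of the first one. If no zero follows it, then $b=N\geq i-1\geq t$. Otherwise there is a zero at some position $p'$ with $p<p'<p+\ell$. Indeed, $\ell$ consecutive ones would force all later letters to be ones.

To each position $j<p$, assign the reversed pair $(j,p)$. To each position $j\geq p+\ell$, assign the reversed pair $(p',j)$ if the letter at $j$ is a one, and the pair $(p,j)$ if it is a zero. In the latter case the distance is greater than $\ell$. These pairs are distinct, and there are at least $i-\ell=t$ of them.
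\end{proof}

\begin{proposition}\label{prop:exact}
Let $G$ be a polynomial of weight $d\geq2$ on $X_{i,k}$ that defines a smooth hypersurface $D\subset Y$, and put $\rho=i/d$. Then the multivalued volume form $G^{-\rho}dz$ is not of the form $d(G^{-\rho}\eta)$, with $\eta$ regular on $\{G\neq0\}$.
\end{proposition}

\begin{proof}
Write $\rho=\alpha+p_0$, with $0<\alpha\leq1$ and $p_0\in\nat$. For $p\geq0$, consider the line bundle
$$M_p=\cO\big((\alpha+p)d\big)\cdot G^{-\alpha-p},$$
and put $M_p=0$ for $p<0$. The union $M$ of the $M_p$ is a meromorphic connection on $Y$. Its de Rham complex computes the cohomology of a rank one local system $\mathbb{L}$ on $U=Y\setminus D$. Let $K_p$ be the subcomplex whose term in degree $N-m$ is $\Omega^{N-m}\otimes M_{p-m}$.

The logarithmic complex $\Omega^\bullet(\log D)\otimes M_0(-D)$, with its filtration by degree, is filtered quasi-isomorphic to the de Rham complex of $M$ filtered by the $K_p$. This is the local computation of \cite[3.1.11]{deligne}. It applies here because $1-\alpha-p\neq0$ for $p\geq1$. The Hodge spectral sequence of the logarithmic complex degenerates at $E_1$, by \cite[3.2.13]{deligne} for $\alpha=1$, and by \cite[Theorem 3.2]{ev} for $\alpha<1$. Consequently
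$$\mathbb{H}^N(K_{p_0})\to H^N(U,\mathbb{L})\quad\text{is injective.}$$

The bundle $\Omega^N\otimes M_{p_0}$ is trivial. Let $\omega$ be a generator. We claim that its class in $H^N(U,\mathbb{L})$ is non-zero. It suffices to check this in the hypercohomology of $C=K_{p_0}/K_{p_0-1}$. The term $C^N$ is $\cO_Y$ or $\cO_D$, so $\omega$ is non-zero in $H^0(C^N)$. This group injects into $\mathbb{H}^N(C)$ provided that $H^{m-1}(C^{N-m})=0$ for $1\leq m\leq p_0$.

For $m=p_0$, the sheaf $C^{N-m}$ is $\bigwedge^mT(-md)$. For $m<p_0$, it is the quotient of this bundle by $\bigwedge^mT(-(m+1)d)$. So we need
$$H^{m-1}\big(\textstyle\bigwedge^mT(-md)\big)=0\quad(m\leq p_0),\qquad H^{m}\big(\textstyle\bigwedge^mT(-(m+1)d)\big)=0\quad(m<p_0).$$
Both follow from Lemma \ref{lem:snow}, since $d\geq2$ and $p_0d<i$. This proves the claim.

The set $\{G\neq0\}$ is a principal $\GL_k$-bundle over $U$. In a standard chart, write $z=\binom{I}{y}g$. Then, up to sign,
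$$G(z)^{-\rho}dz=\det(g)^{-k}dg\wedge G\tbinom{I}{y}^{-\rho}dy.$$
The second factor is $\omega$, up to a constant. The first is the invariant volume form of $\GL_k$, which has non-zero integral over the unitary group. Restrict to the bundle of unitary frames and integrate along its fibres. This operation commutes with $d$ up to sign, and sends $G^{-\rho}dz$ to a non-zero multiple of $\omega$. If $G^{-\rho}dz$ were exact, the class of $\omega$ would vanish.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $1\leq r<n$ and $d\geq2$. Let $f\in A_d\otimes\complex[W]$ be a non-zero polynomial whose zero scheme in $\Gr(r,n)\times W$ is smooth. Then
$$(s+1)\prod_{i=n-r+1}^n(ds+i)\quad\text{divides}\quad b_f(s).$$
If $f$ is defined over a number field, then it satisfies {\rm(SM$^+$)}. So does every polynomial obtained from $f$ by a sequence of ascending castling transforms and restrictions, each applied in positive weight.
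\end{theorem}

\begin{proof}
Fix $1\leq k\leq r$, and put $i=n-r+k$ and $\rho=i/d$. On the open set where the upper left block $a$ of size $r-k$ is invertible, introduce coordinates $(a,a',t,z)$ by
$$x=\begin{pmatrix}I&0\\t&z\end{pmatrix}\begin{pmatrix}a&a'\\0&I\end{pmatrix},\qquad z\in X_{i,k}.$$
Then $f=\det(a)^d\,G(z,t,w)$, where $G$ has weight $d$ in $z$.

For fixed $(t,w)$, the polynomial $G$ is the restriction of $f$ to the Grassmannian $\Gr(k,i)$ of subspaces that contain the span of $\binom{I}{t}$. The variety of flags of type $(r-k,r)$ is smooth over $\Gr(r,n)$, so the zero scheme of $f$ pulls back to a smooth scheme. By generic smoothness, there is a point $(t_0,w_0)$ such that $G_0=G(\,\cdot\,,t_0,w_0)$ defines a smooth hypersurface of $\Gr(k,i)$.

Restrict an equation $b_ff^s=Pf^{s+1}$ to this open set. Since $f$ is homogeneous of degree $kd$ in $z$, we may assume that $P$ is homogeneous of degree $-kd\leq-2$ in $z$. Moving the derivatives in $z$ to the left, we can write $P=\sum_j\partial_{z_j}P_j$, where each $P_j$ still has negative degree in $z$. Moving the derivatives in $P_j$ to the right shows that $P_jf^{s+1}=(s+1)u_jf^s$. Here $u_j$ is polynomial in $s$ and regular where $f\det(a)\neq0$. Hence $b_f=(s+1)\tilde b$ for a polynomial $\tilde b$, and
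$$\tilde b(s)f^s=\sum_j\partial_{z_j}(u_jf^s).$$
Specialize to $s=-\rho$, $a=I$, $a'=0$, $t=t_0$ and $w=w_0$. We find that $\tilde b(-\rho)\,G_0^{-\rho}dz$ is exact. By Proposition \ref{prop:exact}, $\tilde b(-\rho)=0$. The $r$ values of $\rho$ are distinct, so the divisibility follows.

At almost all places the zero scheme of $f$ has smooth reduction. On each residue disc of $\Gr(r,n)\times W$, the function $f$ is then either a unit or a coordinate. Hence $(1-q^{-1-s})Z_f^{\Gr}$ has no poles. By Lemma \ref{lem:igusa}, neither has
$$(1-q^{-1-s})\prod_{i=n-r+1}^n(1-q^{-i-ds})\cdot Z_f(s).$$
This proves (SM$^+$). The last statement follows from Theorem \ref{thm:transfer}.
\end{proof}

We finish with some examples. In the statements about (SM$^+$), all polynomials are defined over a number field.

\begin{example}
Let $h$ be a form of degree $d\geq2$ in $n\geq3$ variables that defines a smooth projective hypersurface. Its $b$-function is classical: $b_h=(s+1)\prod_{j=n}^{n(d-1)}(s+j/d)$. Its Chow form $f$ is obtained by evaluating $h$ on the signed maximal minors of an $n\times(n-1)$ matrix. By Theorem \ref{thm:cast},
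$$b_f(s)=(s+1)\prod_{j=n}^{n(d-1)}\Big(s+\frac jd\Big)\cdot\prod_{i=2}^{n-1}\prod_{j=0}^{d-1}\Big(s+\frac{i+j}d\Big).$$
For instance, the sum of the cubes of the $2\times2$ minors of a $3\times2$ matrix has $b$-function
$$(s+\tfrac23)(s+1)^3(s+\tfrac43)^2(s+\tfrac53)(s+2).$$
This has degree $8$, while $\deg f=6$. For a multiplicity-free semi-invariant the two degrees agree, so this polynomial is outside the scope of \cite{lor1}.
\end{example}

\begin{example}
Consider the wild Kronecker quiver with $n\geq3$ arrows. Fix $1\leq r<n$, and define a non-decreasing sequence by
$$a_0=1,\qquad a_1=r,\qquad a_{j+2}=na_{j+1}-a_j.$$
The dimension vectors $(a_j,a_{j+1})$ are imaginary roots, with Tits form $1-r(n-r)$. Any non-zero $f_0\in A_d$ is a semi-invariant for $(a_0,a_1)$. Castling $f_j$ at the vertex of dimension $a_j$, where it has weight $da_{j+1}$, gives a semi-invariant $f_{j+1}$ for $(a_{j+1},a_{j+2})$. Each step is ascending, and
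$$b_{f_j}(s)=b_{f_0}(s)\prod_{e=0}^{j-1}\{da_{e+1}s\}^{da_{e+1}}_{a_e,\,a_{e+2}}.$$
If $d\geq2$ and $f_0$ defines a smooth hypersurface of $\Gr(r,n)$, then all the $f_j$ satisfy (SM$^+$). By Bertini's theorem, this applies to a general $f_0$.
\end{example}

\begin{example}
By Corollary \ref{cor:resultant}, the resultant of one form of degree $d$ and $n-1$ linear forms has $b$-function $(s+1)\{ds\}^d_{1,n}$. For $d=1$ this recovers the $b$-function in (\ref{eq:cayley}). More generally, Theorem \ref{thm:transfer} reduces the conjecture for resultants to the case without linear forms.
\end{example}

The last example shows where the method stops.

\begin{example}
The divisibility in Theorem \ref{thm:smooth} fails for $d=1$. A linear form in $n\geq2$ variables has $b$-function $s+1$, and the pole at $-n$ allowed by Lemma \ref{lem:igusa} cancels against a zero of $Z_f^{\Gr}$. To treat all hyperplane sections of Grassmannians, one would have to match such cancellations with the cases in which the form of Proposition \ref{prop:exact} is exact. We have not done this.
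\end{example}

\end{document}
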